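\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[]{From topological recursion to PDEs without times for spectral curves of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the perturbative wave function that topological recursion attaches to a divisor satisfies a linear PDE in the positions of its points. Consider a smooth spectral curve of genus $\hat g$ and degree $d$, and a divisor with complex weights, $s$ of which are not integers. We prove that there is a PDE with polynomial coefficients in any $\hat g+(d-1)s+1$ of the positions, and we bound its order. We also prove that there is none in fewer positions, assuming generic ramification when $s>0$. For integer weights, $\hat g+1$ points are thus necessary and sufficient. These equations contain neither derivatives with respect to times nor theta functions. For hyperelliptic curves, we also extend the explicit equation of Eynard and Garcia-Failde from weights $\pm1$ to all integer weights.
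\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological recursion \cite{EO07} produces from a spectral curve a family of differentials $\omega_{g,n}$, which in many examples count maps, branched covers or intersection numbers. Integrating them and exponentiating gives a WKB series, the wave function. The quantum curve problem asks for a linear differential equation that this series satisfies and whose classical limit is the spectral curve.

In genus zero one expects an ODE. In positive genus the monodromy of the wave function is an obstacle, and two remedies have been used. One allows derivatives with respect to parameters of the curve. The other adds non-perturbative corrections built from theta functions. We show that neither is needed once the wave function depends on enough points, and we find how many.

\subsection{Wave functions and PDEs}
Let $x,y$ be meromorphic functions on a compact Riemann surface $\Sigma$ of genus $\hat g$, with $x$ of degree $d$. To a divisor $D=\sum_{i=1}^r\alpha_i[p_i]$ of degree zero one attaches a wave function $\psi(D)$, which we regard as a function of the positions $x_i=x(p_i)$. We write $\partial_i=\partial/\partial x_i$.

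The main theorem of Eynard and Garcia-Failde \cite[Theorem~4.2]{EGF} concerns curves $y^2=R(x)$. It states that if $\alpha_k^2=1$, then
\begin{equation}\label{EGF}
\hbar^2\Bigg(\partial_k^2-\sum_{i\neq k}\frac{\partial_i+\frac{\alpha_i}{\alpha_k}\partial_k}{x_k-x_i}-L(x_k)-L(x_k).F+\sum_{\substack{i\neq j\\ i,j\neq k}}\frac{\alpha_i\alpha_j}{(x_k-x_i)(x_i-x_j)}\Bigg)\psi=R(x_k)\psi .
\end{equation}
Here $L(x)$ is a vector field in the times and poles of the curve, and $F=\sum_{g>0}\hbar^{2g-2}\omega_{g,0}$. The equation requires degree $2$ and a weight $\pm1$, and it involves a family of curves.

\subsection{The number of variables}
We fix a single smooth curve of any degree and allow arbitrary complex weights. Let $s$ be the number of weights that are not integers, and let $I\subset\{1,\dots,r\}$. Our main result, Theorem~\ref{main}, says that $\psi(D)$ is annihilated by a non-zero differential operator in the variables $(x_i)_{i\in I}$, with coefficients polynomial in $\hbar,x_1,\dots,x_r$, if and only if
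\[
|I|>\hat g+(d-1)s .
\]
For $\hat g=s=0$ this is the existence of an ODE. For integer weights in genus $\hat g$, the ODE is replaced by a PDE in $\hat g+1$ points. This number has a classical meaning. The curves with the same polar parts as ours form a family of dimension $\hat g$, so it takes $\hat g+1$ points to impose a condition by lying on one of them. The classical limit of each of our equations vanishes under this condition.

The result has the following limits. When $s>0$ and $d>2$, the ``only if'' part is proved under a genericity assumption on the ramification. For singular curves we obtain bounds but not the exact threshold (Remark~\ref{singular}). Existence comes from a dimension count, which bounds the order of the equation but gives no closed formula for it.

\subsection{Context and outline}

\subsubsection{Comparison to the literature}
Bouchard and Eynard \cite{BE17} found ODEs for curves whose Newton polygon has no interior point. The failure of their direct analogue for an elliptic curve was studied in \cite{BCD}. PDEs with time derivatives were obtained by Iwaki \cite{Iwaki} for elliptic curves, and in \cite{EGF,MO} for hyperelliptic ones.

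The closest result in higher degree is that of Eynard, Garcia-Failde, Marchal and Orantin \cite{EGMO}. For generic curves and any divisor, they derive Knizhnik--Zamolodchikov equations relating $\psi(D)$ to auxiliary series and to integrals over generalized cycles. They then obtain a closed ODE for the non-perturbative wave function, with transseries coefficients. Guo and Zhang \cite{GZ} study a distinguished specialization of the non-perturbative wave function in genus one. Our equations are closed, have polynomial coefficients, and hold for the perturbative series itself. To our knowledge, neither their existence in this generality nor the threshold was known.

Manabe and Su{\l}kowski \cite{MS} found, in matrix models and by computations at low levels, that degenerate weights give equations shaped like Virasoro singular vectors and that other weights give none. They postulated such equations for topological recursion. Theorem~\ref{hyper} confirms their existence in the setting of \cite{EGF}, and the idea behind it is theirs.

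We borrow several other ideas. The determinant in Lemma~\ref{null} is Wilson's Calogero--Moser determinant \cite{Wilson}; Gaiotto and Rap\v{c}\'ak \cite{GR} relate Miura operators and degenerate fields to Calogero systems. Lemma~\ref{diag} is a form of the quadratic closure of $W$-algebras \cite{Luk}. Producing an equation by counting derivatives is standard for D-finite series \cite{Lip}. Section~\ref{sec5} uses the shift of filling fractions by monodromy, as in \cite{EGF,MO}, and formal screening integrals in the style of \cite{DF}.

\subsubsection{Outline}
Section~\ref{sec2} introduces the curves and the wave functions. In Section~\ref{sec3} we draw three consequences from the loop equations. In Section~\ref{sec4} we state the main theorem, prove existence, and treat particular cases. Section~\ref{sec5} proves that the threshold is optimal. It uses two facts about the Airy curve, which are proved in Appendix~\ref{app}.

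\section{Smooth spectral curves of any degree}\label{sec2}

\subsection{The input of the recursion}
Let $\Sigma$ be compact and connected, with a symplectic basis of cycles $(\mathcal A_b,\mathcal B_b)_{b\le\hat g}$. Let $B$ be the fundamental bidifferential normalized on the $\mathcal A$-cycles and $E$ the prime form. We assume that $d\geq2$ and that $x,y$ generate the function field of $\Sigma$. Put
\[
P(u,v)=\prod_{z\in x^{-1}(u)}(v-y(z))\in\CC(u)[v].
\]
Let $\Lambda\subset\mathbb P^1$ consist of $\infty$ and the images under $x$ of the poles of $y$. Let $\mathcal R$ be the set of zeros of $\dd x$ outside $x^{-1}(\Lambda)$.

\begin{assumption}[Smoothness]\label{smooth}\leavevmode
\begin{enumerate}
\item[(i)] The plane curve $P=0$ is smooth over $\CC\setminus\Lambda$.
\item[(ii)] Let $\xi$ be a local coordinate at a point of $\Lambda$, let $z,z'$ be two distinct sheets near it, and put $\Delta=(y(z)-y(z'))\,\dd x/\dd\xi$. Either $1/\Delta=O(\xi)$, or both sheets are unramified and $\Delta$ has a finite non-zero limit.
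\end{enumerate}
\end{assumption}

Condition (ii) says that the sheets are separated over $\Lambda$. For $y^2=R(x)$, the assumption holds if the finite zeros of $R$ are simple and $R(x)\dd x^2$ has no simple pole and does not vanish at $\infty$.

Let $\omega_{g,n}$ be the differentials of topological recursion, with $\omega_{0,1}=y\,\dd x$, $\omega_{0,2}=B$ and residues taken at $\mathcal R$. At ramification points of higher order we use the recursion of \cite{BE13}. The $\omega_{g,n}$ are symmetric, and for $2g-2+n>0$ their poles lie in $\mathcal R$.

The next assumption is used only to rule out equations when some weight is not an integer.

\begin{assumption}[Generic ramification]\label{generic}
All points of $\mathcal R$ are simple, one of them, $\rho$, is the only ramification point in its fibre, and the monodromy group of $x$ is $\mathfrak S_d$.
\end{assumption}

For $d=2$ this follows from Assumption~\ref{smooth}. Indeed, if $\mathcal R$ were empty, the quadratic differential $(y(z)-y(z'))^2\dd x^2$ on $\mathbb P^1$ would have no zero and no simple pole. It would be a square, and $\Sigma$ would be disconnected.

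\subsection{Curves with the same polar parts}
For $Q\in\CC(u)[v]$ put $\Omega_Q=Q(x,y)\,\dd x/\partial_vP(x,y)$. Let $\mathcal E_0$ be the space of $Q=\sum_{m=0}^dq_m(u)v^{d-m}$ such that $q_0$ is constant, the $q_m$ have poles only in $\Lambda$, and $\Omega_Q$ is holomorphic over $\Lambda$.

By smoothness, $\dd x/\partial_vP$ has neither zeros nor poles outside $x^{-1}(\Lambda)$, and the regular functions there are the polynomials in $y$ with coefficients regular outside $\Lambda$. Hence $Q\mapsto\Omega_Q$ maps $\mathcal E_0$ onto the holomorphic forms, with kernel $\CC P$, and
\begin{equation}\label{E0}
\dim\mathcal E_0=\hat g+1 .
\end{equation}
The monic elements of $\mathcal E_0$ are the curves with the same polar parts as $P$.

\subsection{Wave functions and insertions}\label{insert}
Let $D=\sum_{i=1}^r\alpha_i[p_i]$, with $\alpha_i\in\CC^*$ and $\sum_i\alpha_i=0$. The $x_i=x(p_i)$ range over a small open set where they are distinct and avoid $\Lambda$ and the critical values. Choose paths from a base point $o$ to the $p_i$, and put $\int_D=\sum_i\alpha_i\int_o^{p_i}$. Following \cite{EGF}, define
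\[
\psi(D)=\prod_{i<j}\Big(E(p_i,p_j)\sqrt{\dd x(p_i)\dd x(p_j)}\Big)^{\alpha_i\alpha_j}
\exp\Bigg(\sum_{\substack{g\geq0,\ n\geq1\\(g,n)\neq(0,2)}}\frac{\hbar^{2g-2+n}}{n!}\int_D\!\cdots\!\int_D\omega_{g,n}\Bigg).
\]
We call the product in front the Gaussian factor. Constant factors in $\psi$ play no role.

Define cumulants and correlators of a symbol $\Y$ by
\begin{align*}
C(z_1,\dots,z_m)&=\frac1{\dd x(z_1)\cdots\dd x(z_m)}\sum_{g,n\geq0}\frac{\hbar^{2g-2+2m+n}}{n!}\int_D\!\cdots\!\int_D\omega_{g,m+n}(z_1,\dots,z_m,\cdot),\\
\langle\Y(z_1)\cdots\Y(z_m)\rangle&=\psi(D)\sum_\pi\prod_{J\in\pi}C(z_J),
\end{align*}
where $\pi$ runs over the set partitions of $\{1,\dots,m\}$. Analytic properties are always meant order by order in $\hbar$. The loop equations (\cite{BEO}; \cite[Theorem~2.17]{BBCKS} for higher ramification), integrated over $D$, read as follows.

\begin{theorem}\label{loop}
Let $\rho'\in\mathcal R$. In any correlator whose other insertions stay away from $\rho'$, the product of the $v-\Y(z)$ over the preimages $z$ of $u$ near $\rho'$ is holomorphic in $u$ at $x(\rho')$.
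\end{theorem}

We also need the local structure over a small disc centred at a regular value $u_0\notin\Lambda$. Let $z^1,\dots,z^d$ be the sheets, and let $\beta_a$ be the weight of $D$ at $z^a(u_0)$, possibly zero. Write
\[
\Y(z^a(u))=\frac{\hbar\beta_a}{u-u_0}+\f_a(u).
\]
The only singularity of the cumulants of the $\f_a$ is the term $\hbar^2/(u-u')^2$ in the cumulant of $\f_a(u)$ and $\f_a(u')$. Normal products $\no{\cdots}$ are defined by deleting it. Thus a product of $\f$'s is a sum over partial pairings within each sheet, with a factor $\hbar^2/(u-u')^2$ for each pair and the normal product of the remaining factors. This is Wick's rule.

Correlators of normal products are holomorphic. Inside them we can therefore treat $\f_a(u)=\sum_m\f_{a,m}(u-u_0)^m$ as a power series with commuting coefficients, and insert any polynomial $\mathsf n$ in the $\f_{a,m}$. These polynomials form the Fock module at $u_0$. If the points of $D$ over $u_0$ move with $u_0$, then
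\begin{equation}\label{translate}
\partial_{u_0}\langle\mathsf n\cdots\rangle=\Big\langle\Big(\hbar^{-1}\sum_a\beta_a\f_{a,0}\,\mathsf n+\mathsf n'\Big)\cdots\Big\rangle,
\end{equation}
where the prime is the derivation $\f_{a,m}'=(m+1)\f_{a,m+1}$. This follows by differentiating the endpoints of $\int_D$. For the Gaussian factor one uses that $E(z,p)\sqrt{\dd x(z)\dd x(p)}/(x(z)-x(p))$ is constant up to second order at $z=p$. At $u_0=x_i$ we number the sheets so that $p_i$ lies on the first.

\section{Loop equations and null relations}\label{sec3}

Put
\[
\mathsf P(u,v)=\prod_{z\in x^{-1}(u)}(v-\Y(z)),\qquad T_N=\big\langle\mathsf P(u_1,v_1)\cdots\mathsf P(u_N,v_N)\big\rangle .
\]
Then $T_0=\psi$, the function $T_N$ is symmetric in the pairs $(u_j,v_j)$, and its coefficient of $v_N^d$ is $T_{N-1}$.

\subsection{Poles of the correlators}

\begin{lemma}\label{poles}
The function $T_N$ is rational in the $u_j$. As a function of $u_1$, it has poles only on $\Lambda$, at the $x_i$ and at the other $u_j$, of orders bounded independently of the power of $\hbar$. Moreover:
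\begin{enumerate}
\item[(a)] The pole at $x_i$ is simple. Its residue has degree at most $d-1$ in $v_1$, and the coefficient of $v_1^{d-1}$ is $-\hbar\alpha_i\langle\prod_{j\geq2}\mathsf P(u_j,v_j)\rangle$.
\item[(b)] With $Q(u_1,v_1)=T_N$, the form $\Omega_Q$ is holomorphic over $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function is single-valued and meromorphic in $u_1$. Near a critical value outside $\Lambda$, give a separate base variable to the sheets through each ramification point. By Theorem~\ref{loop} there is no pole in any of these variables, so there is none when they are set equal. The other poles come from $y$, from $\dd x$ and from the double pole of $B$, so their orders are uniformly bounded. Part (a) is read from
\begin{equation}\label{localP}
\mathsf P(u,v)=\Big(v-\frac{\hbar\alpha_i}{u-x_i}-\f_1(u)\Big)\prod_{a\geq2}(v-\f_a(u)).
\end{equation}

For (b), put $\mathsf j=(\Y-y)\dd x$. Then
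\[
\Omega_{\mathsf P}(z)=-\mathsf j(z)\prod_{z'\neq z}\Big(1-\frac{\mathsf j(z')}{(y(z)-y(z'))\dd x}\Big),
\]
where $z'$ runs over the other points of the fibre. Near a point of $\Lambda$, measure all forms against $\dd\xi/\xi$. The cumulants of $\mathsf j$ are holomorphic there, except for the double pole of $B$. So they are $o(1)$ in each argument, and $O(\xi)$ in each argument on an unramified sheet. The only exception is $B$ evaluated on two sheets through the same ramification point, which is $O(1)$.

By Assumption~\ref{smooth}(ii), each denominator is either bounded below, or of exact order $\xi$ with $z'$ unramified. Hence every term of the correlator is bounded, and it tends to zero unless $z$ is paired by $B$ with a sheet $z'$ through the same point. In that case $(y(z)-y(z'))\dd x$ has a pole but no residue. It is then large compared with $\dd\xi/\xi$, and the term again tends to zero. A meromorphic form which is $o(\dd\xi/\xi)$ is holomorphic.
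\end{proof}

\subsection{Coinciding points}
The poles at $u_1=u_2$ can be removed by a linear operator close to the identity. Put
\[
e=v_1+v_2,\qquad\delta=v_1-v_2,\qquad\Xi=v_1v_2+\frac{\hbar^2}{(u_1-u_2)^2}.
\]
The monomials $e^a\Xi^b\delta^c$ with $c\in\{0,1\}$ form a basis of the polynomials in $v_1,v_2$ over $\CC[\hbar^2/(u_1-u_2)^2]$. Let $\Pi$ be the linear map sending $e^a\Xi^b\delta^c$ to $e^a(v_1v_2)^b\delta^c$. It is the identity modulo $\hbar$.

\begin{lemma}\label{diag}
The function $\Pi T_N$ has no pole along $u_1=u_2$.
\end{lemma}

\begin{proof}
By Wick's rule, $\mathsf P(u_1,v_1)\mathsf P(u_2,v_2)$ is the normal product over $a$ of
\[
\Xi-e\,\frac{\f_a(u_1)+\f_a(u_2)}2+(u_1-u_2)\delta\,\frac{\f_a(u_1)-\f_a(u_2)}{2(u_1-u_2)}+\f_a(u_1)\f_a(u_2).
\]
Each factor has the form $U+(u_1-u_2)\delta\,V$, where $U,V$ are polynomials in $e,\Xi$ with holomorphic coefficients. Such expressions form a ring, because
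\[
(u_1-u_2)^2\delta^2=(u_1-u_2)^2(e^2-4\Xi)+4\hbar^2 .
\]
Their images under $\Pi$ are holomorphic.
\end{proof}

\subsection{Integer weights}

\begin{lemma}\label{null}
Suppose that $\alpha_i=\pm n$ with $n$ a positive integer, and let $N\geq n+1$. For $1\le j\le n+1$ substitute
\[
u_j=x_i+jt,\qquad v_j=v\pm\hbar\sum_{\substack{l\le n+1\\ l\neq j}}\frac1{u_j-u_l}.
\]
Then $t^{n+1}T_N=O(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
Translate so that $x_i=0$. Let $\mathbf U=\mathrm{diag}(u_1,\dots,u_{n+1})$, and let $\mathbf V$ have diagonal entries $v_j$ and off-diagonal entries $\pm\hbar/(u_j-u_l)$.

In the expansion of $\det\mathbf V$, the cycles on a given set of at least three indices sum to zero. To see this, insert one index $c$ at every position of a cycle on the others, and use
\[
\frac{u_j-u_l}{(u_j-u_c)(u_c-u_l)}=\frac1{u_j-u_c}-\frac1{u_l-u_c},
\]
which telescopes. A transposition contributes $\hbar^2/(u_j-u_l)^2$. So the determinant reproduces Wick's rule on each sheet, and
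\begin{equation}\label{CM}
\prod_{j\le n+1}u_j\,\mathsf P(u_j,v_j)=\no{\det\big(\mathbf U\mathbf V-\hbar\alpha_i-\mathbf U\f_1(\mathbf U)\big)\prod_{a\geq2}\det\big(\mathbf V-\f_a(\mathbf U)\big)}.
\end{equation}

Consider the polynomials of degree at most $n$ in a variable $\eta$, with the basis $\prod_{l\neq j}(\eta-u_l)$. In this basis, $\mathbf U$ is multiplication by $\eta$ modulo $\prod_l(\eta-u_l)$. After our substitution, $\mathbf V$ is $v\pm\hbar\partial_\eta$.

Now pass to the basis $1,\eta,\dots,\eta^n$. The entries of both matrices become polynomial in $t$, and $\mathbf U$ is nilpotent at $t=0$. Hence \eqref{CM} is a power series in $t$. At $t=0$ the first matrix is triangular, with diagonal entries $\hbar(\pm m-\alpha_i)$ for $0\le m\le n$. The last of these is zero.
\end{proof}

\section{PDEs quantizing any smooth curve}\label{sec4}

Let $s$ be the number of non-integer weights of $D$, and put
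\[
G=\hat g+(d-1)s,\qquad\mu=\prod_{\alpha_i\in\ZZ}(|\alpha_i|+1)^{d-1}.
\]

\begin{theorem}\label{main}
Let the spectral curve satisfy Assumption~\ref{smooth}, and let $I\subset\{1,\dots,r\}$.
\begin{enumerate}
\item[(a)] If $|I|>G$, then $\psi(D)$ is annihilated by a non-zero operator in the $\partial_i$, $i\in I$, with coefficients in $\CC[\hbar,x_1,\dots,x_r]$ and of order at most $(\mu-1)(G+1)+1$.
\item[(b)] If $|I|\le G$, then no non-zero operator of finite order in the $\partial_i$, $i\in I$, annihilates $\psi(D)$, even with coefficients in $\CC[x_1,\dots,x_r][[\hbar]]$. For $s>0$ we require Assumption~\ref{generic} here.
\end{enumerate}
\end{theorem}

Part (b) is proved in Section~\ref{sec5}.

\begin{proof}[Proof of (a)]
Put $K=\CC(x_1,\dots,x_r)$, and let $\mathcal O$ be the localization of $K[\hbar]$ at $\hbar=0$. By Lemma~\ref{poles}, $T_N$ is a polynomial in the $u_j,v_j$ divided by a fixed element of $K[u_1,\dots,u_N]$. Let $M_N$ be the $\mathcal O$-module generated by the finitely many coefficients of this polynomial. It is a module of WKB series in the $x_i$, and $T_N\in M_N\otimes_KK(\mathbf u)[\mathbf v]$. We have $M_0=\mathcal O\psi$ and $M_N\subset M_{N+1}$.

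\emph{Step 1: derivatives.} Write $\mathsf P=v^d-\mathsf e_1v^{d-1}+\mathsf e_2v^{d-2}-\cdots$. By \eqref{translate} and \eqref{localP}, applying $\hbar^2\partial_i$ amounts to inserting
\[
\hbar\alpha_i\f_1(x_i)=\Res_{u=x_i}\Big(\frac{\hbar\alpha_i\,\mathsf e_1(u)}{u-x_i}-\mathsf e_2(u)\Big)\dd u .
\]
Hence $\hbar^2\partial_iM_N\subset M_{N+1}$. All derivatives of $\psi$ of order at most $N$ therefore lie in the $K(\hbar)$-span of $M_N$. By Nakayama's lemma, the dimension of this span is at most $\dim_K\overline M_N$, where $\overline M_N=M_N/\hbar M_N$.

\emph{Step 2: reduction modulo $\hbar$.} Let $\overline T_N\in\overline M_N\otimes_KK(\mathbf u)[\mathbf v]$ be the image of $T_N$. Its coefficients span $\overline M_N$. It is also the image of $\Pi T_N$, so by Lemma~\ref{diag} and symmetry it has no pole along any diagonal $u_j=u_l$.

Let $\mathcal E$ be the $K$-vector space defined like $\mathcal E_0$, except that $Q$ may also have simple poles at the $x_i$, with residues $\mathrm r_i(v)$ of degree at most $d-2$. By Lemma~\ref{poles}, $\overline T_N$ satisfies the conditions defining $\mathcal E$ in each pair $(u_j,v_j)$. Indeed these conditions are $K$-linear, and the coefficient of degree $d-1$ of each residue is in $\hbar M_N$. So $\overline T_N$ is a symmetric tensor in $\overline M_N\otimes\mathcal E^{\otimes N}$, and contraction with it is a surjection
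\begin{equation}\label{surj}
\mathrm{Sym}^N\mathcal E^*\longrightarrow\overline M_N .
\end{equation}
Fix $d-1$ distinct complex numbers $v^{(b)}$. The common kernel of the linear forms $\mathrm r_i(v^{(b)})$ is $\mathcal E_0\otimes K$. By \eqref{E0}, $\mathcal E^*$ is spanned by these $(d-1)r$ forms and $\hat g+1$ others.

\emph{Step 3: integer weights.} Let $\alpha_i=\pm n$ and $N\geq n+1$. By Lemma~\ref{null}, the constant term in $t$ of $t^{n+1}T_N$ vanishes after the substitution made there. This is a linear relation among the generators of $M_N$, with coefficients polynomial in $\hbar$. Modulo $\hbar$ the substitution is $u_j=x_i+jt$, $v_j=v$. Since $\overline T_N$ has no pole on the diagonals, the constant term becomes $1/(n+1)!$ times the iterated residue of $\overline T_N$ at $u_1=\dots=u_{n+1}=x_i$. Hence \eqref{surj} kills every multiple of $\mathrm r_i(v^{(b)})^{n+1}$.

\emph{Step 4: the count.} The space $\overline M_N$ is spanned by the images of the monomials of degree $N$ in which each $\mathrm r_i(v^{(b)})$ with $\alpha_i\in\ZZ$ has exponent at most $|\alpha_i|$. The remaining $\hat g+1+(d-1)s=G+1$ generators are unrestricted. Therefore
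\[
\dim_K\overline M_N\le\mu\binom{N+G}{G}.
\]
In $G+1$ variables there are $\binom{N+G+1}{G+1}$ derivatives of order at most $N$. This exceeds the bound as soon as $N>(\mu-1)(G+1)$. These derivatives of $\psi$ are then linearly dependent over $K(\hbar)$, and we clear denominators.
\end{proof}

\begin{remark}\label{singular}
Suppose that the curve is not smooth, but that $\dd y\neq0$ on $\mathcal R$, so that Theorem~\ref{loop} still holds. In the definitions of $\mathcal E_0$ and $\mathcal E$, replace the condition on $\Omega_Q$ by the uniform bound on the poles in Lemma~\ref{poles}. Then (a) holds with $\hat g$ replaced by a finite constant depending only on the curve. If Assumption~\ref{smooth}(ii) holds and the singularities are $\hat\delta$ nodes, this constant can be taken to be $\hat g+\hat\delta$, because $\Omega_Q$ has simple poles with opposite residues over each node. The proof of (b) for $s=0$ does not use smoothness. We do not know the exact threshold for singular curves.
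\end{remark}

\subsection{The classical limit}
Carrying $p_1$ around the cycle $\sum_bn_b\mathcal B_b$ adds $\alpha_1\sum_bn_b\mathcal B_b$ to the chain of integration. An operator as in Theorem~\ref{main} that annihilates one branch of $\psi$ annihilates all of them. This constrains its symbol.

\begin{proposition}
Suppose that $\widehat P=\sum_mc_m(x,\hbar)(\hbar\partial)^m$ annihilates $\psi(D)$, with $c_m\in\CC[x_1,\dots,x_r][[\hbar]]$. Let $Q\in\mathcal E_0$ be monic and close to $P$, and let $y_i$ be the root of $Q(x_i,v)$ close to $y(p_i)$. Then $\sum_mc_m(x,0)\prod_i(\alpha_iy_i)^{m_i}=0$.
\end{proposition}

\begin{proof}
Add $\nu\cdot\mathcal B$ to the chain of integration, with $\nu\in\CC^{\hat g}$. Each coefficient of $\widehat P\psi/\psi$ is a polynomial in $\nu$. It vanishes on $\alpha_1\ZZ^{\hat g}$, hence identically. Put $\nu=\varepsilon/\hbar$ and work with power series in $\varepsilon$ and $\hbar$. At $\hbar=0$ the higher cumulants vanish, and $C(z)$ becomes $y_\varepsilon(z)$, where
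\[
y_\varepsilon\,\dd x=\sum_{n\geq0}\frac1{n!}\int_{\varepsilon\cdot\mathcal B}\!\cdots\!\int_{\varepsilon\cdot\mathcal B}\omega_{0,n+1}.
\]
So the identity holds for $y_i=y_\varepsilon(p_i)$. By Lemma~\ref{poles}, $Q_\varepsilon=\prod_z(v-y_\varepsilon(z))=(T_1/\psi)|_{\hbar=0}$ lies in $\mathcal E_0[[\varepsilon]]$. Since $\Omega_{Q_\varepsilon}=-\int_{\varepsilon\cdot\mathcal B}B+O(\varepsilon^2)$, the $\varepsilon_b$ are formal coordinates at $P$ on the monic elements of $\mathcal E_0$. The left-hand side of the identity is an analytic function of $Q$ with zero Taylor series.
\end{proof}

\subsection{PDEs with times for hyperelliptic curves}
In degree $2$ one can keep the times, and every integer weight then gives an explicit equation. Consider a family $y^2=R(x)$ as in \cite{EGF}, with involution $z\mapsto\bar z$. We use \cite[Proposition~3.5, Corollary~3.7]{EGF}: there is a vector field $L(u)$ in the times and poles, rational in $u=x(z)$, such that for $(g,n)\neq(0,0)$
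\begin{multline}\label{Lop}
L(u).\omega_{g,n}(z_J)=\sum_{j\in J}\dd_j\bigg(\frac{\omega_{g,n}(z_1,\dots,\bar z_j,\dots,z_n)}{(u-x(z_j))\,\dd x(z_j)}\bigg)\\
-\frac1{\dd x(z)^2}\bigg(\omega_{g-1,n+2}(z,\bar z,z_J)+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}\omega_{g_1,1+|J_1|}(z,z_{J_1})\,\omega_{g_2,1+|J_2|}(\bar z,z_{J_2})\bigg).
\end{multline}
Here $J=\{1,\dots,n\}$. Put $\nabla_i=\partial_i-\frac12\sum_{j\neq i}\alpha_i\alpha_j/(x_i-x_j)$. For a fixed $k$, define $\mathcal L_{-1}=\nabla_k$ and
\begin{equation}\label{Lm}
\sum_{m\geq2}\mathcal L_{-m}(u-x_k)^{m-2}=\frac{R(u)}{\hbar^2}+L(u)+L(u).F+\sum_{i\neq k}\Big(\frac{\alpha_i^2/4}{(u-x_i)^2}+\frac{\nabla_i}{u-x_i}\Big).
\end{equation}

\begin{theorem}\label{hyper}
If $\alpha_k=\pm n$ with $n$ a positive integer, then, whatever the other weights,
\[
\sum_{m\geq1}\ \sum_{\substack{n_1+\dots+n_m=n+1\\ n_j\geq1}}\frac{(-1)^m\,\mathcal L_{-n_1}\cdots\mathcal L_{-n_m}}{\prod_{j=1}^{m-1}(n_1+\dots+n_j)(n_{j+1}+\dots+n_m)}\ \psi(D)=0 .
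\]
\end{theorem}

For $n=1$ this reads $(\nabla_k^2-\mathcal L_{-2})\psi=0$, which expands to \eqref{EGF}.

\begin{proof}
Integrate \eqref{Lop} over $D$ and sum, using \cite[Lemma~4.1]{EGF} for the Gaussian factor. Since $L(u)$ is a derivation, we find that
\[
-\hbar^{-2}\langle\Y(z)\Y(\bar z)\cdots\rangle-\big(\hbar^{-2}R(u)+L(u)+L(u).F\big)\langle\cdots\rangle
\]
is rational in $u$, vanishes at infinity, and has poles only at the $x_i$ and at the other insertions.

Let $\mathsf n$ be a polynomial in the $\f_{1,m}-\f_{2,m}$ at $x_k$. In its presence, the linear loop equations identify $\Y(z)+\Y(\bar z)$ with $\hbar\sum_i\alpha_i/(u-x_i)$. The same statement therefore holds with $-\hbar^{-2}\Y(z)\Y(\bar z)$ replaced by
\[
\mathsf T(u)=\frac{1}{4\hbar^2}\no{(\Y(z)-\Y(\bar z))^2}.
\]
By \eqref{translate}, the polar part of $\mathsf T$ at $x_i$, $i\neq k$, is the $i$th summand in \eqref{Lm}. At $x_k$, the modes $L_m$ of $\mathsf T$ act on the polynomials $\mathsf n$ as the Virasoro algebra, with central charge $1$ and highest weight $n^2/4$. Comparing regular parts at $x_k$ gives $\langle L_{-m}\mathsf n\rangle=\mathcal L_{-m}\langle\mathsf n\rangle$ for $m\geq2$. For $m=1$ this is \eqref{translate}.

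By \cite{BSA}, the sum in the statement, with $L_{-m}$ in place of $\mathcal L_{-m}$, sends a highest weight vector with these parameters to a singular vector. A singular descendant has norm zero. The Fock module is unitary because $\alpha_k$ is real, so this vector vanishes.
\end{proof}

\subsection{Examples}
Take $D=[p_1]-[p_2]$.

\begin{example}
For $\hat g=0$ and $d=2$, Theorem~\ref{main} gives an ODE in $x_1$ of order at most $4$. This is the order of the reduced equation of \cite{EGF}.
\end{example}

\begin{example}
For a smooth cubic $y^2=R(x)$, the operator $L$ does not depend on $x$. Subtracting the two equations \eqref{EGF} gives
\[
\big(\hbar^2\partial_1^2-R(x_1)\big)\psi=\big(\hbar^2\partial_2^2-R(x_2)\big)\psi .
\]
This is an equation in $\hat g+1=2$ points. By part (b), there is none in $\partial_1$ alone.
\end{example}

\begin{example}
Consider $\sum_{m=0}^da_m(x)\,(x(x-1)y)^{d-m}=0$, with generic polynomials $a_m$ of degree $m$. This curve is smooth of genus $(d-1)(d-2)/2$. The form $y\,\dd x$ has only simple poles, over $0,1,\infty$, so there are no higher times and no cross-ratio to vary. For $d\geq4$, part (b) shows that $\psi([p_1]-[p_2])$ satisfies no linear PDE. Thus \eqref{EGF} has no analogue for two-point divisors in general degree.
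\end{example}

\section{Optimality of the threshold}\label{sec5}

In this section $\widehat P$ is an operator with coefficients in $\CC[x_1,\dots,x_r][[\hbar]]$ that annihilates $\psi(D)$. We show that it has a family of solutions indexed by $G$ integers. Of these, $\hat g$ come from monodromy, and the other $(d-1)s$ from formal integrals. If $s=0$, only Section~\ref{end} is needed.

\subsection{Screened wave functions}
For each $i$ with $\alpha_i\notin\ZZ$, let $z^1,\dots,z^d$ be the sheets near $x_i$, and put $p_i^a=z^a(x_i)$, with $p_i^1=p_i$. By Assumption~\ref{generic}, for each $a\geq2$ we can move $x_i$ close to $x(\rho)$ in such a way that both $p_i$ and $p_i^a$ end near $\rho$. Fix such a motion. Let $\gamma_{ia}$ be the path from $p_i$ to $p_i^a$ that this motion turns into a short path near $\rho$.

Given non-negative integers $k=(k_{ia})$, introduce small variables $t_{iaj}$, $1\le j\le k_{ia}$, and put
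\[
D_k(t)=D+\sum_{i,a,j}\Big([z^a(x_i+t_{iaj})]-[z^1(x_i+t_{iaj})]\Big).
\]
We integrate over the new terms along $\gamma_{ia}$. Then
\[
\psi(D_k(t))=W(t)\,e^{S(x,t)/\hbar}\sum_{n\geq0}\hbar^nh_n(x,t),
\]
where $S$ and the $h_n$ are holomorphic at $t=0$ and $h_0(x,0)\neq0$. The factor $W$ collects the prime forms of colliding points:
\[
W(t)=\prod_i\Big(\mathrm{Van}(t_{i\bullet\bullet})\prod_a\mathrm{Van}(t_{ia\bullet})\prod_{a,j}t_{iaj}^{-\alpha_i}\Big),
\]
where $\mathrm{Van}$ is the Vandermonde determinant. Moreover,
\[
S(x,t)=S(x,0)-\sum c_{ia}t_{iaj}+O(t^2),\qquad c_{ia}=y(p_i)-y(p_i^a).
\]
For fixed $i$, the $c_{ia}$ are distinct and non-zero, by smoothness.

Define $\psi_k=\int\psi(D_k(t))\,\dd t$ formally. That is, expand everything except $W$ and $e^{-\sum c_{ia}t_{iaj}/\hbar}$ in powers of $t$, and use
\begin{equation}\label{rule}
\int t^{b-1}e^{-ct/\hbar}\,\dd t=\Gamma(b)(\hbar/c)^b,\qquad b\notin\ZZ .
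\end{equation}
This rule commutes with derivatives in parameters and kills total derivatives in $t$. Up to a power of $\hbar$,
\begin{equation}\label{leading}
\psi_k=e^{S(x,0)/\hbar}\big(Z_k\,h_0(x,0)+O(\hbar)\big),\qquad Z_k=\int W(t)\,e^{-\sum c_{ia}t_{iaj}}\,\dd t .
\end{equation}

We claim that $Z_k\neq0$. It is a product over $i$. Put $N=\sum_ak_{ia}$ and expand the Vandermonde determinants. The $i$th factor is then
\[
\pm\prod_ak_{ia}!\ \prod_{l=0}^{N-1}\Gamma(l+1-\alpha_i)\ \det\Big((-\partial_c)^jc^{\alpha_i-1-l}\big|_{c=c_{ia}}\Big),
\]
with rows $0\le l<N$ and columns $(a,j)$, $0\le j<k_{ia}$. If the determinant vanished, the product of $c^{\alpha_i-N}$ and a non-zero polynomial of degree less than $N$ would vanish to order $k_{ia}$ at each $c_{ia}$. This is impossible.

\subsection{Reduction to the Airy curve}
For the curve $x=\zeta^2$, $y=\zeta$, the stable differentials have the form $\sum F_{g,n}[\mathbf m]\prod_j\zeta_j^{-m_j-1}\dd\zeta_j$, with odd $m_j$ satisfying $\sum_jm_j=3(2g-2+n)$. Put
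\[
Z^{\mathrm{Ai}}(\theta;\hbar)=\exp\sum\frac{\hbar^{2g-2+n}}{n!}F_{g,n}[\mathbf m]\,\theta_{m_1}\cdots\theta_{m_n}.
\]
For a divisor $D'=\sum_j\beta_j[\zeta_j]$ of any degree, put $q_m=\sum_j\beta_j\zeta_j^m$. Its wave function, based at infinity, is
\[
\Psi(D')=\prod_{j<l}(\zeta_j-\zeta_l)^{\beta_j\beta_l}\prod_j(2\zeta_j)^{-\beta_j^2/2}\ e^{2q_3/3\hbar}\ Z^{\mathrm{Ai}}(\theta;\hbar)\Big|_{\theta_m=-q_{-m}/m}.
\]
For $m\geq1$ let $\mathcal J_m=q_m+\partial/\partial\theta_m$, the derivative being taken before the substitution. We give $\zeta_j$, $\hbar$ and $\mathcal J_m$ the \emph{grades} $1$, $3$ and $m$. Then $\Psi(D')$ is homogeneous.

Let $\beta\notin\ZZ$ and $\kappa\geq0$. Put $X=\zeta^2$ and $\zeta_j=\sqrt{X+t_j}$, and take
\[
D'=\beta[\zeta]+\sum_{j=1}^\kappa\big([-\zeta_j]-[\zeta_j]\big).
\]
Let $\mathsf m$ be a polynomial in the $\mathcal J_m$ and $\mathsf n$ an element of the Fock module at $X$. Denote by $\langle\mathsf m\,\mathsf n\rangle_\kappa$ the integral over the $t_j$, by \eqref{rule}, of the Airy correlator with these insertions. Put $\tau_\kappa=\langle1\rangle_\kappa$. The following is proved in Appendix~\ref{app}.

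\begin{proposition}\label{airy}\leavevmode
\begin{enumerate}
\item[(i)] For all $\mathsf m,\mathsf n$ there is an operator $H\in\CC[\hbar^{\pm1},X]\langle\partial_X\rangle$ such that $\langle\mathsf m\,\mathsf n\rangle_\kappa=H\tau_\kappa$ for every $\kappa\geq0$.
\item[(ii)] No non-zero operator in $\CC[\hbar^{\pm1},X]\langle\partial_X\rangle$ annihilates $\tau_0$.
\end{enumerate}
\end{proposition}

We return to our curve. Near $\rho$ write $x=x(\rho)+\zeta^2$. After rescaling $y$ and $\hbar$, we may assume that $y=y(\rho)+\zeta+O(\zeta^2)$.

\begin{lemma}\label{factor}
Let $D'+D''$ have degree zero, with $D'$ supported near $\rho$ and $D''$ away from $\mathcal R$. After expanding in the $\zeta_j$ and ordering by grade,
\[
\psi(D'+D'')=\psi''\,e^{y(\rho)q_2/\hbar}\sum_{w\geq0}\mathcal G_w\Psi(D').
\]
Here $\psi''$ is the Gaussian factor of $D''+(\deg D')[\rho]$, written in the coordinate $\zeta$ at $\rho$, times the exponential of $\hbar^{-1}\int y\,\dd x$ over this divisor. Each $\mathcal G_w$ is a polynomial of grade $w$ in $\hbar^{\pm1}$ and the $\mathcal J_m$, with coefficients holomorphic in the points of $D''$. It depends on $D'$ only through its degree.
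\end{lemma}

\begin{proof}
Choose a coordinate $\zeta$ as above at every $\rho'\in\mathcal R$, and put $\lambda_{\rho'}=(\dd y/\dd\zeta)(\rho')$. Let $\mathbf a=(\rho',m)$, $m\geq1$, be a multi-index. Let $y_{\mathbf a}$ and $\phi_{\mathbf a}(z)$ be the coefficients of $\zeta^m$ in $\int_{\rho'}^\zeta y\,\dd x$ and in $\int_{\rho'}^\zeta B(z,\cdot)$. Let $b_{\mathbf a\mathbf a'}$ be the coefficient of $\zeta^m\zeta'^{m'}$ in the double integral of the regular part of $B$. Set
\[
\mathcal Z(\theta)=\exp\Big(\frac12\sum b_{\mathbf a\mathbf a'}\partial_{\mathbf a}\partial_{\mathbf a'}+\frac1\hbar\sum_{m\geq4}y_{\mathbf a}\partial_{\mathbf a}\Big)\prod_{\rho'\in\mathcal R}Z^{\mathrm{Ai}}(\theta_{\rho',\bullet};\hbar/\lambda_{\rho'}).
\]
The decomposition theorem of \cite{Eyn14,DOSS}, in operator form, says that the terms with $2g-2+n>0$ contribute to the wave function of a divisor the factor $\mathcal Z(\theta)/\mathcal Z(0)$, where $\theta_{\mathbf a}$ is the integral of $\phi_{\mathbf a}$ over the divisor.

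Put $q_{\mathbf a}=q_m$ if $\rho'=\rho$ and $q_{\mathbf a}=0$ otherwise. Expanding $\log E$ near $\rho$ gives
\[
\int_{D'+D''}\phi_{\mathbf a}=-\delta_{\rho\rho'}\frac{q_{-m}}m+\epsilon_{\mathbf a}+\sum_{\mathbf a'}b_{\mathbf a\mathbf a'}q_{\mathbf a'},
\]
where $\epsilon_{\mathbf a}$ depends holomorphically on $D''$ and only on the degree of $D'$. The same expansion shows that the Gaussian factor of $D'+D''$ is the product of those of $\psi''$ and $\Psi(D')$ with $\exp(\sum\epsilon_{\mathbf a}q_{\mathbf a}+\frac12\sum b_{\mathbf a\mathbf a'}q_{\mathbf a}q_{\mathbf a'})$. The form $y\,\dd x$ contributes $\exp(\hbar^{-1}\sum y_{\mathbf a}q_{\mathbf a})$ besides its part in $\psi''$. Its terms $m=2,3$ give $e^{y(\rho)q_2/\hbar}e^{2q_3/3\hbar}$.

Write the shifts of $\theta$ by Taylor's formula. With $\mathcal J_{\mathbf a}=q_{\mathbf a}+\partial_{\mathbf a}$, the remaining exponentials combine into
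\[
\exp\Big(\frac12\sum b_{\mathbf a\mathbf a'}\mathcal J_{\mathbf a}\mathcal J_{\mathbf a'}+\sum\epsilon_{\mathbf a}\mathcal J_{\mathbf a}+\frac1\hbar\sum_{m\geq4}y_{\mathbf a}\mathcal J_{\mathbf a}\Big).
\]
All terms in the exponent have positive grade, and there are finitely many of each grade. At $\rho'\neq\rho$ the derivatives are evaluated at $\theta=0$, where they give powers of $\hbar$ of the same grade. This proves the lemma.
\end{proof}

\begin{proposition}\label{transfer}
We have $\widehat P\psi_k=0$ for every $k$.
\end{proposition}

\begin{proof}
We switch on the entries of $k$ one at a time. Suppose that $\widehat P\psi_k=0$ and $k_{ia}=0$. Let $\Phi_\kappa$ be the series obtained by replacing $k_{ia}$ by $\kappa$. We must show that $\widehat P\Phi_\kappa=0$.

By analytic continuation along the motion chosen for $(i,a)$, we may assume that $p_i$ and $p_i^a$ are near $\rho$, with coordinates $\zeta$ and $-\zeta$. Put $X=x_i-x(\rho)=\zeta^2$. Write $t_j=t_{iaj}$, and write $t'$ for all the other integration variables. Give $t_j$ grade $2$ and $t'$ grade $3$.

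Apply Lemma~\ref{factor}, with $D'$ the part of the divisor on the two sheets through $\rho$. Its degree is
\[
\beta=\alpha_i-\sum_{b\neq a}k_{ib}\notin\ZZ .
\]
The divisor $D''$ does not depend on $\kappa$ or on the $t_j$, and neither does $q_2$. The points of $D''$ are holomorphic in $X$ and $t'$, because the other sheets are unramified over $x(\rho)$.

The divisor $D'$ also contains the points $z^1(x_i+t_{ibj})$, $b\neq a$, with weight $-1$. Expanding in these $t_{ibj}$ merges them with $p_i$ into a point of weight $\beta$. Apart from factors of $W$ involving only $t'$, the expansion amounts to inserting
\[
\no{\exp\Big(-\hbar^{-1}\sum_{b,j}\int_X^{X+t_{ibj}}\f_1(u)\,\dd u\Big)}.
\]
In the Airy correlators $\f_{1,m}$ has grade $1-2m$, so the term $t_{ibj}^{m+1}\f_{1,m}/\hbar$ has grade $m+1>0$.

The integrand of $\Phi_\kappa$ is therefore a product of three factors:
\begin{itemize}
\item $e^{S''/\hbar}$, with $S''$ a holomorphic function of $X$ and of the other positions;
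\item the part of $W$ involving only $t'$, times $e^{-\sum c^0t'/\hbar}$, where the $c^0\neq0$ are the values at $X=0$ of the corresponding coefficients $c$;
\item a sum over grades, each term being a finite combination of Airy correlators with insertions $\mathsf m,\mathsf n$, with coefficients polynomial in $X,t',\hbar^{\pm1}$ and holomorphic in the other positions.
\end{itemize}
All these data are independent of $\kappa$, except the Airy correlators themselves.

We may integrate grade by grade, using $c^0$ for the $t'$ and $2\zeta$ in place of $c_{ia}=2\zeta+O(\zeta^3)$ for the $t_j$. Indeed the rule \eqref{rule} is then homogeneous, and it agrees with the original rule by the binomial expansion
\[
\Gamma(b)(c^0+c')^{-b}=\sum_{n\geq0}\frac{(-c')^n}{n!}\,\Gamma(b+n)(c^0)^{-b-n}.
\]
By Proposition~\ref{airy}(i), up to a constant and a power of $\hbar$,
\[
\Phi_\kappa=e^{S''/\hbar}\sum_wH_w\tau_\kappa .
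\]
Here $H_w$ is an operator of grade $w$ in $\CC[\hbar^{\pm1},X]\langle\partial_X\rangle$, depending holomorphically on the other positions, and independent of $\kappa$.

The coefficients of $e^{-S''/\hbar}\widehat Pe^{S''/\hbar}$ are power series in $X$ and Laurent series in $\hbar$, so their grades are bounded below. Hence
\[
\widehat P\Phi_\kappa=e^{S''/\hbar}\sum_wH'_w\tau_\kappa,
\]
with operators $H'_w$ of the same kind, again independent of $\kappa$. Ordering by grade loses no information: it only expands an invertible factor $\exp(O(\zeta^4)/\hbar)$ and regroups monomials in $\zeta$ and $\hbar$. So $\widehat P\Phi_0=0$ gives $H'_w\tau_0=0$ for all $w$. By Proposition~\ref{airy}(ii) every $H_w'$ is zero, and thus $\widehat P\Phi_\kappa=0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{end}
Suppose that $\widehat P\neq0$ involves only the $\partial_i$ with $i\in I$, and that $|I|\le G$. For $n\in\ZZ^{\hat g}$, carry $p_1$ around $\sum_bn_b\mathcal B_b$, and apply Proposition~\ref{transfer} to this branch of $\psi$. We obtain solutions $\psi_{n,k}$ of $\widehat P$, of the form $e^{S/\hbar}(h+O(\hbar))$ with $h\neq0$, up to a power of $\hbar$.

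Consider the $1$-form
\[
\omega^{n,k}=\alpha_1\sum_bn_b\int_{\mathcal B_b}B+\sum_{i,a}k_{ia}\int_{\gamma_{ia}}B .
\]
It has residue $k_{ia}$ at $p_i^a$, and the $\int_{\mathcal B_b}B$ are a basis of the holomorphic forms. So $(n,k)\mapsto\omega^{n,k}$ extends to an injective linear map on $\CC^G$. For $i\in I$, define commuting operators $\delta_i$ and linear forms $\ell_i$ on $\CC^G$ by
\[
\begin{array}{lll}
\delta_i=\partial_i-\alpha_iy(p_i)/\hbar,\quad&\ell_i=\alpha_i\,(\omega^{n,k}/\dd x)(p_i),\quad&\text{if }\alpha_i\in\ZZ,\\[3pt]
\delta_i=\hbar\partial_i,&\ell_i=-\sum_ac_{ia}k_{ia},&\text{if }\alpha_i\notin\ZZ .
\end{array}
\]
If $\alpha_i\notin\ZZ$, then at leading order $\delta_i$ multiplies $\psi_{n,k}$ by $\partial_iS=\alpha_iy(p_i)+\ell_i$, which depends on no other position. If $\alpha_i\in\ZZ$, then at leading order $\delta_i$ acts as $\partial_i$ on $h$. In this case $Z_k$ in \eqref{leading} does not depend on $x_i$, and the Gaussian factor shows that $\partial_i\log h-\ell_i$ is independent of $(n,k)$. Therefore $(\delta^m\psi_{n,k}/\psi_{n,k})|_{\hbar=0}$ is a polynomial in $(n,k)$ of degree at most $|m|$, whose part of degree $|m|$ is $\ell^m=\prod_i\ell_i^{m_i}$.

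Multiply $\widehat P$ by a power of $\hbar$ so that
\[
\widehat P=\sum_m\big(a_m(x)+O(\hbar)\big)\delta^m,
\]
with holomorphic $a_m$ not all zero. Let $m_0$ be the largest $|m|$ with $a_m\neq0$. The leading term of $\widehat P\psi_{n,k}/\psi_{n,k}$ is a polynomial in $(n,k)$. It vanishes on the Zariski dense set $\ZZ^{\hat g}\times\ZZ_{\geq0}^{(d-1)s}$, so it is zero. Its part of top degree gives
\begin{equation}\label{top}
\sum_{|m|=m_0}a_m(x)\,\ell^m=0 .
\end{equation}

But the $\ell_i$, $i\in I$, are linearly independent at a generic configuration. To see this, let $s'$ be the number of $i\in I$ with $\alpha_i\notin\ZZ$. The corresponding $\ell_i$ are non-zero and involve disjoint sets of variables. Their common kernel gives a space of forms $\omega^{n,k}$ of dimension $G-s'\geq|I|-s'$, which does not depend on the points of integer weight. Evaluations at $|I|-s'$ generic points are independent on such a space. So \eqref{top} forces $a_m=0$ for $|m|=m_0$, a contradiction. \qed

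\appendix

\section{The Airy wave function with a non-integer weight}\label{app}

\begin{proof}[Proof of Proposition~\ref{airy}(i)]
The definitions of Section~\ref{insert} and Theorem~\ref{loop} apply to the Airy curve, with integrals based at infinity. Let $u=\eta^2$, and put
\[
\mathsf H(u)=\frac{\Y(\eta)+\Y(-\eta)}{\hbar},\qquad\mathsf T(u)=\frac{\no{\Y(\eta)^2+\Y(-\eta)^2}}{2\hbar^2}.
\]
Both are polynomials in the two symmetric functions of $\Y(\pm\eta)$. By Theorem~\ref{loop}, their correlators are rational in $u$ and regular at $u=0$. We examine the other poles.

At infinity,
\[
\Y(\eta)=\eta+\frac\hbar2\sum_{m\in\ZZ}\mathcal J_m\eta^{-m-2},
\]
where $\mathcal J_0=\beta$ and, by Wick's rule, $\mathcal J_{-m}$ acts on $\mathsf m$ as $m\,\partial/\partial\mathcal J_m$. For $n\geq0$, the coefficient of $u^{-n-1}$ in $\mathsf H$ is $\mathcal J_{2n}$. In $\mathsf T$ it is $\hbar^{-1}\mathcal J_{2n+1}$ plus an operator that raises the grade of $\mathsf m$ by $2n-2$.

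At $u=X+t_j$, the field $\mathsf H$ is regular. By \eqref{translate}, the polar part of $\mathsf T$ is $(u-X-t_j)^{-2}+(u-X-t_j)^{-1}\partial_{t_j}$. Its residue against a function $\varphi(u)$ is the total derivative $\partial_{t_j}\circ\varphi(X+t_j)$, which the formal integral kills.

Now apply the residue theorem with $\varphi\in\CC[(u-X)^{\pm1}]$. In every $\langle\cdot\rangle_\kappa$, the action of a mode of $\mathsf H$ or $\mathsf T$ on $\mathsf n$ equals the action on $\mathsf m$ of a finite combination of modes at infinity. The coefficients are polynomial in $X,\hbar^{\pm1}$ and independent of $\kappa$.

The modes of $\mathsf H$ and $\mathsf T$ generate a Heisenberg algebra and a commuting Virasoro algebra, of central charge $1$ and highest weight $\beta^2/4$. By the Kac determinant formula \cite{KR}, the corresponding Verma module is irreducible when $\beta\notin\ZZ$. Comparing characters, the whole Fock module at $X$ is generated by $1$. This reduces the claim to $\mathsf n=1$.

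For $\mathsf n=1$ and $\varphi=u^n$, the identities read
\begin{align*}
\langle\mathcal J_{2n}\mathsf m\rangle_\kappa&=\beta X^n\langle\mathsf m\rangle_\kappa,\\
\langle\mathcal J_{2n+1}\mathsf m\rangle_\kappa&=\hbar\big(X^n\partial_X+\tfrac12n\beta^2X^{n-1}\big)\langle\mathsf m\rangle_\kappa+\hbar\langle\mathsf m'\rangle_\kappa,
\end{align*}
where $\mathsf m'$ is independent of $\kappa$ and has smaller grade than $\mathcal J_{2n+1}\mathsf m$. We conclude by induction on the grade. All steps respect the grading.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{airy}(ii)]
By homogeneity we may set $\hbar=1$. Primes now denote derivatives in $X$. Put
\[
\sigma=\tau_0'/\tau_0=\beta\zeta-\frac{\beta^2}{4\zeta^2}+\cdots .
\]
The coefficients of this series are polynomials in $\beta$.

The series $A=\Psi([\zeta])$ satisfies $A''=XA$. Kontsevich's formula \cite{Kon} reads
\[
\Psi([\zeta_1]+\dots+[\zeta_n])=\pm\det\big(A^{(j-1)}(\zeta_l^2)\big)_{1\le j,l\le n}.
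\]
Letting the points coincide shows that, for $\beta=n$ a positive integer, $\Psi(n[\zeta])$ is proportional to $\det(A^{(j+l)})_{0\le j,l<n}$. By Okamoto \cite{Oka} (see also \cite{FW}), the logarithmic derivative of this determinant satisfies
\[
(\sigma'')^2+4\sigma'\big((\sigma')^2-X\sigma'+\sigma\big)=\beta^2 .
\]
By polynomiality, this equation holds for every $\beta$.

Put $p=\sigma'$ and $q=(\sigma''+\beta)/(2\sigma')$. The equation and its derivative give
\[
p'=2qp-\beta,\qquad q'=X-q^2-2p,\qquad\sigma=Xp-p^2-q^2p+\beta q .
\]
Hence $q''=2q^3-2Xq+1+2\beta$. After rescaling, this is the second Painlev\'e equation $\mathrm w''=2\mathrm w^3+\mathrm t\,\mathrm w+\mathrm a$ with $\mathrm a=-\beta-\frac12$.

We use the classification of its solutions \cite{UW,Mur}: if $\mathrm a\notin\frac12+\ZZ$, then every solution in a differential field extension of $\CC(\mathrm t)$ is either rational, or algebraically independent of its derivative over $\CC(\mathrm t)$. It applies because $\beta\notin\ZZ$. Since $q=X^{1/2}+\cdots$ is not rational, $q$ and $p$ are algebraically independent over $\CC(X)$.

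Give $q$ and $p$ the degrees $1$ and $2$ in $\CC(X)[q,p]$. The derivation raises the degree by at most $1$, whereas $\sigma$ has degree $4$. Since $\tau_0^{(m)}/\tau_0=(\partial_X+\sigma)^m\cdot1$, this polynomial has degree exactly $4m$. The derivatives of $\tau_0$ are therefore linearly independent over $\CC(X)$.
\end{proof}

\end{document}
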